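\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short construction of the Painlev\'e VI ladder operators\\ and their superintegrable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marquette and Parr classified the Schr\"odinger operators $M$ that have a ladder operator of order at most four for $N=\sqrt M$. Apart from the P\"oschl--Teller family, the potentials are given by the general sixth Painlev\'e transcendent, and the fourth-order ladder has a norm polynomial of degree eight. We give a short proof that can be checked by hand. The ladder relation amounts to the constancy of one determinant, and up to sign this determinant is the norm polynomial. At order four, one of its coefficients gives the potential and one of its values gives the $\sigma$-form of Painlev\'e VI. No nonlinear equation has to be integrated, and the classification of second-degree Painlev\'e equations is not used. We also recover the theorem on reduction of order and, for every rational $k$, the integrals and polynomial algebras of the oscillator, Coulomb and free extensions.
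\end{abstract}

\medskip
\noindent\textbf{Keywords:} Painlev\'e VI; ladder operators; $\sigma$-form; superintegrable systems; polynomial algebras.

\smallskip
\noindent\textbf{MSC 2020:} 34M55; 81R12; 81Q05.

\section{Introduction}

The most general of the six Painlev\'e equations is
\begin{equation}
\begin{aligned}
y_{xx}={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-x}\Big)y_x^2
-\Big(\frac1x+\frac1{x-1}+\frac1{y-x}\Big)y_x\\
&+\frac{y(y-1)(y-x)}{x^2(x-1)^2}
\Big[\alpha+\frac{\beta x}{y^2}+\frac{\gamma(x-1)}{(y-1)^2}+\frac{\delta x(x-1)}{(y-x)^2}\Big].
\end{aligned}
\tag{$P_{\rm VI}$}
\end{equation}
Its solutions occur in the angular potentials of planar quantum systems with an integral of order three \cite{TW} or four \cite{ELW}, and an infinite family of such systems was conjectured in \cite{EWY}. Marquette and Post \cite{MPost} computed the symmetry algebras of the fourth-order systems by computer algebra. They found the quartic polynomial of the $\sigma$-form of $P_{\rm VI}$ among the factors of the structure function.

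Marquette and Parr \cite{MP} traced these systems to a one-dimensional structure. Their central result \cite[Sections 3--6]{MP} concerns operators $J_\pm$ with $[N,J_\pm]=\pm2kJ_\pm$, where $N^2=-\partial_\theta^2+V$. Orders one and two give the P\"oschl--Teller potentials. Orders three and four lead to $P_{\rm VI}$. At order four all four parameters are free, and
\begin{equation}
J_+J_-=\prod_{j=1}^4\big[(N-k)^2-k^2\rho_j^2\big].\label{eq:intro}
\end{equation}
Their proof solves a recursion for nine coefficient functions and reaches a nonlinear equation of order four. This is integrated twice and identified in the catalogue of Cosgrove and Scoufis \cite{CS}, whose solution is then quoted. A further elimination, using all three nonlinear equations, gives \eqref{eq:intro}.

Our aim is a simpler proof, and we obtain it by starting from the norm. A ladder operator is a map between two-dimensional solution spaces, and its determinant does not depend on $\theta$. The coefficients of this determinant supply all the first integrals at once. Parity in the variable $N+k$ leaves only two unknown functions, and a $2\times2$ linear system converts them to the canonical variables of $P_{\rm VI}$. The only fact about $P_{\rm VI}$ needed in the proof is its standard Hamiltonian form.

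The results are those of \cite{MP}, and several ingredients of the proof have precedents. Difference-differential Lax pairs for $P_{\rm VI}$ appear in \cite{Adler,AB}. The closest work is that of Ormerod and Rains \cite{OR}. Their pair has a reflection symmetry, and they parametrize it by evaluating a prescribed determinant at the zero of an off-diagonal entry and splitting its roots into two pairs. We use the same device for the Schr\"odinger operator. Our determinant is an analogue of the quadratic first integral in the theory of the diagonal resolvent \cite{GD}. The correspondence between the $\sigma$-form and $P_{\rm VI}$ is due to Jimbo and Miwa \cite{JM} and Okamoto \cite{Ok}, and we include a proof of it. The passage to two dimensions follows \cite{KKM,MP}.

Section~\ref{sec:formal} fixes the definitions. Section~\ref{sec:construction} introduces the determinant and proves the reduction theorem \cite[Theorem 3.3]{MP}. The main result, Theorem~\ref{th:main}, is proved in Section~\ref{sec:four}. Section~\ref{sec:super} derives the superintegrable systems from it.

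\section{Formal Ladder Operators}\label{sec:formal}

In this section we restate the definitions of \cite{MP} in terms of maps between solution spaces. As there, the setting is local and no boundary conditions are imposed. Coefficients are meromorphic in $\theta$, and a prime denotes $\partial_\theta$.

We take $k=1$ until Section~\ref{sec:super}. The general case is recovered by replacing $V(\theta)$ with $k^2V(k\theta)$, and a ladder $J(\theta,N)$ of order $\mu$ with $k^\mu J(k\theta,N/k)$.

Let $M=-\partial_\theta^2+V$, and let $E_\nu=E_{-\nu}$ be the two-dimensional space of local solutions of $M\psi=\nu^2\psi$. A \emph{formal operator} is a polynomial in a symbol $N$, written on the right, whose coefficients are differential operators. It acts on $E_\nu$ by setting $N=\nu$. The relation $M=N^2$ reduces it to a normal form $a\partial_\theta+b$, where $a$ and $b$ are functions of $\theta$, polynomial in $N$. A basis of $E_\nu$ has nonzero Wronskian, so the operator vanishes on $E_\nu$ exactly when $a$ and $b$ vanish at $N=\nu$.

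A \emph{ladder operator of order $\mu$} is a formal operator $J=J_+$ with the following properties.
\begin{itemize}
\item[(L1)] Its leading terms are $a=\sin(2\theta)N^{\mu-1}+\cdots$ and $b=\cos(2\theta)N^\mu+\cdots$.
\item[(L2)] It maps $E_\nu$ to $E_{\nu+2}$ for every $\nu$. This is the relation $[M,J]=4J(N+1)$, also written $[N,J]=2J$.
\item[(L3)] With $J_-=J|_{N\mapsto-N}$, the product $J_+J_-$ is a scalar polynomial $\Phi(N)$, the \emph{norm polynomial}.
\end{itemize}

We label each step by its midpoint $z=N+1$ and write $J(z)=J|_{N=z-1}$. Then $J(z)$ maps $E_{z-1}$ to $E_{z+1}$, and $J(-z)$ maps $E_{z+1}$ back to $E_{z-1}$. In this notation
\begin{align}
J(z)J(-z)&=\Phi(z+1)&&\text{on }E_{z+1},\label{eq:norm}\\
J^n|_{N=z-1}&=J(z+2n-2)\cdots J(z+2)J(z)&&\text{on }E_{z-1}.\label{eq:power}
\end{align}

\section{Construction of Ladder Operators}\label{sec:construction}

We now express (L2) as a conservation law and use it to show that a ladder may be taken to have definite parity in $z$. The order $\mu$ is arbitrary throughout this section. Put $c=b+\frac12a'$ and $W=V-z^2-1$, and write
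\[
J(z)=c+\big(a\partial_\theta-\tfrac12a'\big),\qquad
\bar J(z)=c-\big(a\partial_\theta-\tfrac12a'\big),
\]
\begin{equation}
\Delta=c^2-\tfrac14a'^2+\tfrac12aa''-Wa^2.\label{eq:Delta}
\end{equation}
Under (L1), $\Delta$ is monic of degree $2\mu$ in $z$, because $\cos^22\theta+\sin^22\theta=1$.

\begin{lemma}\label{lem:det}
Assume \textup{(L1)}. Then \textup{(L2)} holds if and only if
\[
c'=-2za\qquad\text{and}\qquad\Delta'=0.
\]
In that case $\bar J(z)J(z)=\Delta$ on $E_{z-1}$.
\end{lemma}

\begin{proof}
The equation of $E_{z\mp1}$ is $\psi''=(W\pm2z)\psi$. For $\psi\in E_{z-1}$ we have
\begin{align*}
(J\psi)'&=(a'+b)\psi'+\big(b'+a(W+2z)\big)\psi,\\
(J\psi)''-(W-2z)J\psi&=2f\psi'+(f'+g)\psi,
\end{align*}
where
\begin{equation}
f=c'+2za,\qquad g=4zc-\tfrac12a'''+2Wa'+W'a.\label{eq:fg}
\end{equation}
Thus (L2) means $f=g=0$. If $f=0$, differentiation of \eqref{eq:Delta} gives
\begin{equation}
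\Delta'=-ag,\label{eq:ag}
\end{equation}
which proves the equivalence. Finally, in $\bar JJ\psi=(a'+b)J\psi-a(J\psi)'$ the terms with $\psi'$ cancel. The coefficient of $\psi$ is $\Delta-af$.
\end{proof}

The same formulas show that $J$ multiplies Wronskians by $\Delta$, so $\Delta$ is its determinant.

Call $J$ \emph{symmetric} if $c$ has the parity of $\mu$ in $z$ and $a$ has the opposite parity. Equivalently, $J(-z)=(-1)^\mu\bar J(z)$. In that case $\Delta$ is even in $z$.

\begin{proposition}\label{prop:sym}
A symmetric operator satisfying \textup{(L1)} and \textup{(L2)} is a ladder operator, with
\begin{equation}
\Phi(z+1)=(-1)^\mu\Delta=\prod_{j=1}^\mu(\rho_j^2-z^2)\label{eq:normform}
\end{equation}
for some constants $\rho_j$. Every ladder operator is a symmetric ladder of the same order multiplied by a rational function of $z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:det}, $J(z)$ has the inverse $\bar J(z)/\Delta$ for generic $z$. This gives the first statement. For the second, the equations $f=g=0$ are linear and are preserved by $(a(z),c(z))\mapsto(-a(-z),c(-z))$. Hence
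\[
J_0(z)=\tfrac12\big[J(z)+(-1)^\mu\bar J(-z)\big]
\]
is a symmetric ladder of order $\mu$. By \eqref{eq:norm}, $J(-z)=\Phi(z+1)\bar J(z)/\Delta$. So $\bar J(-z)$, and with it $J_0(z)\ne0$, is a rational multiple of $J(z)$.
\end{proof}

The reduction theorem follows directly from \eqref{eq:norm} and \eqref{eq:power}. The proof below condenses the one in \cite{MP}. It needs neither a product formula for $\phi^{(n)}$ nor a division into cases.

\begin{theorem}\label{th:reduce}
Let $J$ be a ladder with $\Phi(z+1)=\prod_j(\rho_j^2-z^2)$, and put $\phi^{(n)}=J^n|_{N=-n}$. Let $S$ be a set of nonnegative integers, at most one of each parity. Suppose that each $m\in S$ is one of the $\pm\rho_j$ and that $\phi^{(m+1)}$ is constant. Put
\[
D^{(n)}_S(N)=\prod_{m\in S}\ \prod_{i=0}^{n-m-1}(N+m+2i+1).
\]
Then the operators $J_\pm^n\,[D^{(n)}_S(\pm N)]^{-1}$ are polynomial in $N$.
\end{theorem}

\begin{proof}
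Let $m\in S$. The square of the constant $\phi^{(m+1)}=J(m)J(m-2)\cdots J(-m)$ contains the adjacent pair $J(-m)J(m)=\Phi(1-m)=0$. Hence $\phi^{(m+1)}=0$. At $N=-(m+2i+1)$ with $0\le i\le n-m-1$, the arguments in \eqref{eq:power} run in steps of two from $-m-2i\le-m$ to $2(n-1-i)-m\ge m$. The product therefore contains the block $\phi^{(m+1)}$ and vanishes. These values of $N$ are distinct, so $D^{(n)}_S(N)$ divides the normal form of $J^n$. Replacing $N$ by $-N$ gives the claim for $J_-$.
\end{proof}

For a symmetric ladder of even order, every $\phi^{(n)}$ is constant. Indeed $\phi^{(0)}=1$, the function $\phi^{(1)}=c|_{z=0}$ is constant by Lemma~\ref{lem:det}, and $\phi^{(n+2)}=J(n+1)\phi^{(n)}J(-n-1)=\Phi(n+2)\phi^{(n)}$. This applies in particular to the fourth-order ladders that we construct next.

\section{Ladder Operators of Order at Most Four}\label{sec:four}

Multiplication by $z$ turns a symmetric ladder of order $\mu$ into one of order $\mu+1$. By Proposition~\ref{prop:sym}, all orders $\mu\le4$ are therefore covered by the symmetric case $\mu=4$. We use the notation
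\[
s=\sin2\theta,\qquad t=\cos2\theta=2x-1,\qquad\lambda=z^2,\qquad
\dot F=\tfrac12sF'=2x(x-1)\frac{dF}{dx}.
\]

A symmetric operator satisfying (L1) with $\mu=4$ has
\[
a=sz(\lambda-v),\qquad c=t\lambda(\lambda-v)+w\lambda+e,
\]
for some functions $v,w,e$ of $\theta$. Since $\frac12a'=z[t(\lambda-v)-\dot v]$, the operator is
\begin{equation}
J(z)=z(z^2-v)\big[s\,\partial_\theta+t(z-1)\big]+wz^2+\dot vz+e.\label{eq:J}
\end{equation}
The condition $c'=-2za$ says that
\begin{equation}
e\ \text{is constant},\qquad\dot w=t\dot v.\label{eq:lin}
\end{equation}
We also have $\frac12aa''=-2\lambda(\lambda-v)[s^2(\lambda-v)+t\dot v+\ddot v]$, so \eqref{eq:Delta} becomes
\begin{equation}
\Delta=\lambda(\lambda-v)^2(\lambda-1-s^2V)+2\lambda(\lambda-v)\big[t(w\lambda+e)-\ddot v\big]+(w\lambda+e)^2-\lambda\dot v^2.\label{eq:quartic}
\end{equation}
This is a monic quartic in $\lambda$ with constant term $e^2$. By Lemma~\ref{lem:det} and Proposition~\ref{prop:sym}, \eqref{eq:J} is a ladder exactly when \eqref{eq:lin} holds and there are constants $\rho_j$ with
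\begin{equation}
\Delta=\Pi(\lambda):=\prod_{j=1}^4(\lambda-\rho_j^2),\qquad e=\rho_1\rho_2\rho_3\rho_4.\label{eq:Pi}
\end{equation}
The coefficient of $\lambda^3$ in $\Delta=\Pi$ and the value at $\lambda=v$ give, respectively,
\begin{gather}
s^2V=2tw-2v+\rho_1^2+\rho_2^2+\rho_3^2+\rho_4^2-1,\label{eq:V}\\
(vw+e)^2-v\dot v^2=\Pi(v).\label{eq:sigma}
\end{gather}
For $u=(w-tv)/8$, condition \eqref{eq:lin} gives $v=-4\,du/dx$, and \eqref{eq:sigma} is then the $\sigma$-form of $P_{\rm VI}$ \cite{JM,Ok}. The next lemma shows that no further condition is needed.

\begin{lemma}\label{lem:enough}
Suppose that $v$ is not constant, that $e=\rho_1\rho_2\rho_3\rho_4$, and that \eqref{eq:lin}, \eqref{eq:V} and \eqref{eq:sigma} hold. Then $\Delta=\Pi$.
\end{lemma}

\begin{proof}
The difference $\Delta-\Pi$ has degree at most two in $\lambda$ and vanishes at $\lambda=0$ and $\lambda=v$. It therefore equals $\chi(\theta)\lambda(\lambda-v)$. By \eqref{eq:ag}, its $\theta$-derivative vanishes at the zero $\lambda=v$ of $a$. Hence $\chi vv'=0$, and so $\chi=0$.
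\end{proof}

\subsection{First and second order}

If $v$ is constant then so is $w$, and \eqref{eq:V} is a P\"oschl--Teller potential $(V_0+V_1t)/s^2$ with constants $V_0,V_1$. The operator \eqref{eq:J} is divisible by $z^2$ exactly when $v=e=0$. In that case $\Delta=\lambda^2[\lambda^2+(2tw-1-s^2V)\lambda+w^2]$. The symmetric ladders of order two and their potentials are thus
\[
z\big[s\,\partial_\theta+t(z-1)\big]+\rho_1\rho_2,\qquad
V=\frac{\rho_1^2+\rho_2^2-1+2\rho_1\rho_2t}{s^2}.
\]
A further division by $z$ is possible exactly when $\rho_1\rho_2=0$, and it gives the ladder of order one.

\subsection{Third and fourth order}

We recall the Hamiltonian form of $P_{\rm VI}$ (see \cite{Ok} or \cite[Section 1]{NY}). Let
\begin{align*}
x(x-1)\mathcal H={}&Q(Q-1)(Q-x)\Big[P^2-\Big(\frac{\kappa_0}{Q}+\frac{\kappa_1}{Q-1}+\frac{\kappa_x-1}{Q-x}\Big)P\Big]\\
&+\tfrac14\big[(\kappa_0+\kappa_1+\kappa_x-1)^2-\kappa_\infty^2\big](Q-x).
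\end{align*}
For $Q\not\equiv0,1,x$, elimination of $P$ shows that the system
\begin{equation}
\frac{dQ}{dx}=\frac{\partial\mathcal H}{\partial P},\qquad
\frac{dP}{dx}=-\frac{\partial\mathcal H}{\partial Q}\label{eq:Ham}
\end{equation}
is equivalent to $P_{\rm VI}$ for $Q$, with $(\alpha,\beta,\gamma,\delta)=\frac12(\kappa_\infty^2,-\kappa_0^2,\kappa_1^2,1-\kappa_x^2)$. We parametrize the four exponents by
\[
\kappa_0=\frac{\rho_3-\rho_4}2,\qquad\kappa_1=\frac{\rho_3+\rho_4}2,\qquad
\kappa_x=1+\frac{\rho_1+\rho_2}2,\qquad\kappa_\infty=\frac{\rho_1-\rho_2}2.
\]
Put $Y=2Q-1$, $\sigma=\rho_1+\rho_2$ and $e=\rho_1\rho_2\rho_3\rho_4$, and define
\begin{gather}
\eta=\rho_3Y+\rho_4-(Y^2-1)P,\qquad
v=(Y^2-1)P^2-2(\rho_3Y+\rho_4)P+\rho_3^2,\label{eq:v}\\
w=(v+\rho_1\rho_2)Y+\sigma\eta+\rho_3\rho_4.\label{eq:w}
\end{gather}

\begin{theorem}\label{th:main}
\textup{(a)} Let $\rho_1,\dots,\rho_4$ be arbitrary, let $(Q,P)$ be any solution of \eqref{eq:Ham} with $x=\cos^2\theta$, and define $v,w$ by \eqref{eq:v}--\eqref{eq:w}. Then \eqref{eq:J} is a fourth-order ladder operator for the potential \eqref{eq:V}, and
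\[
J_+J_-=\prod_{j=1}^4\big[(N-1)^2-\rho_j^2\big].
\]
If $\rho_4=0$, then $J/z$ is a third-order ladder with norm $\prod_{j=1}^3[\rho_j^2-(N-1)^2]$.

\textup{(b)} Conversely, suppose that $V$ has a ladder operator of order $\mu\le4$ and is not a P\"oschl--Teller potential. Then $V$ arises as in \textup{(a)} from a solution $Q\not\equiv0,1,x$ of $P_{\rm VI}$. The given ladder is $J$, or else $\rho_4=0$ and it is $J/z$ or $(z+z_0)J/z$ with $z_0$ constant.
\end{theorem}

\begin{proof}
Both directions rest on two algebraic facts. Write
\[
R=v+\rho_1\rho_2,\qquad L=vY+\rho_3\rho_4,\qquad\tau=R\eta+\sigma L.
\]

\emph{A factorization.} Elimination of $P$ from \eqref{eq:v} gives
\begin{equation}
G:=(Y^2-1)v+2\rho_3\rho_4Y+\rho_3^2+\rho_4^2-\eta^2=0.\label{eq:G}
\end{equation}
For arbitrary $v,Y,\eta$, definition \eqref{eq:w} gives $vw+e=RL+v\sigma\eta$. Brahmagupta's identity then yields
\begin{equation}
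\begin{aligned}
(vw+e)^2-v\tau^2&=(R^2-v\sigma^2)(L^2-v\eta^2)\\
&=(v-\rho_1^2)(v-\rho_2^2)\big[(v-\rho_3^2)(v-\rho_4^2)+vG\big].
\end{aligned}\label{eq:brahma}
\end{equation}

\emph{The flow.} We have $Y-t=2(Q-x)$, $Y^2-1=4Q(Q-1)$ and $\rho_3Y+\rho_4=2\kappa_1Q+2\kappa_0(Q-1)$. The last term of $x(x-1)\mathcal H$ is $\frac14(\rho_1+\rho_3)(\rho_2+\rho_3)(Q-x)$. Comparing powers of $P$, we see that $8x(x-1)\mathcal H$ equals $w-tv$ up to a function of $x$. So \eqref{eq:Ham} says that $\dot F=\{F,w-tv\}$ for all $F(Y,P)$, where
\[
\{F_1,F_2\}=\tfrac12(\partial_YF_1\,\partial_PF_2-\partial_PF_1\,\partial_YF_2).
\]
Now $\{v,Y\}=-\frac12\partial_Pv=\eta$. Applying $\{v,\cdot\}$ to \eqref{eq:G} gives $\{v,\eta\}=L$. Hence $\{v,w\}=\tau$, and \eqref{eq:Ham} implies
\begin{equation}
\dot v=\tau,\qquad\dot w=t\tau.\label{eq:flow}
\end{equation}
The Jacobian of $(Y,P)\mapsto(v,w)$ is $2\tau$, so \eqref{eq:flow} in turn implies \eqref{eq:Ham} wherever $\tau\ne0$.

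\emph{Proof of \textup{(a)}.} Equations \eqref{eq:G}, \eqref{eq:brahma} and \eqref{eq:flow} give \eqref{eq:lin} and \eqref{eq:sigma}. If $\tau\ne0$ at an initial point, Lemma~\ref{lem:enough} gives $\Delta=\Pi$. Such initial data are dense, since $\tau=-(Y^2-1)^2P^3+\cdots$ is a nonzero polynomial. By continuous dependence on initial data, $\Delta=\Pi$ for every solution. Thus $J$ is a ladder, and its norm is \eqref{eq:normform}. If $\rho_4=0$ then $e=0$, and $J/z$ is a symmetric ladder of order three with determinant $\Pi(\lambda)/\lambda$.

\emph{Proof of \textup{(b)}.} By Proposition~\ref{prop:sym}, the given ladder is $\xi(z)J$, where $\xi$ is rational and $J$ is a ladder of the form \eqref{eq:J}. So \eqref{eq:lin} and \eqref{eq:Pi}--\eqref{eq:sigma} hold. The function $v$ is not constant, because $V$ is not a P\"oschl--Teller potential. We label the roots so that $\rho_4=0$ if $e=0$. By changing the signs of both $\rho_1$ and $\rho_2$ if necessary, we arrange that $\sigma\ne-2$.

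Equation \eqref{eq:w} and the equation $\tau=\dot v$ are linear in $(Y,\eta)$, with determinant $R^2-v\sigma^2=(v-\rho_1^2)(v-\rho_2^2)\not\equiv0$. Define $Y$ and $\eta$ by solving them. Comparison of \eqref{eq:brahma} with \eqref{eq:sigma} gives $G=0$.

If $Y\equiv\pm1$, then $G=0$ makes $\eta$ constant. Then \eqref{eq:w} gives $\dot w=\pm\dot v$, contrary to \eqref{eq:lin}. We may therefore define $P$ by the first formula in \eqref{eq:v}, and the second follows from $G=0$. Now \eqref{eq:flow} holds with $\tau\not\equiv0$, so $(Q,P)$ solves \eqref{eq:Ham}. We have just excluded $Q\equiv0,1$. If $Q\equiv x$, the first equation in \eqref{eq:Ham} would give $\kappa_x=0$, that is, $\sigma=-2$.

It remains to find $\xi$. The coefficient $s\,z\xi(z)(z^2-v)$ of $\partial_\theta$ is polynomial in $z$, and $v$ is not constant. So $z\xi(z)$ is a polynomial, which by (L1) is monic of degree $\mu-3$. It is therefore $1$ or $z+z_0$. Since $J(0)=e$, the function $\xi$ can have a pole at $z=0$ only if $e=0$.
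\end{proof}

\subsection{The potential in terms of the transcendent}

We record the change of variables that leads to the formulas of \cite{MP}. The involution $y=x(Q-1)/(Q-x)$ is a symmetry of $P_{\rm VI}$ which exchanges $\kappa_0\leftrightarrow\kappa_1$ and $\kappa_x\leftrightarrow\kappa_\infty$ \cite[Table 1]{NY}. Thus $y$ ranges over the solutions of $P_{\rm VI}$ with
\[
(\alpha,\beta,\gamma,\delta)=\tfrac18\big((\sigma+2)^2,\ -(\rho_3+\rho_4)^2,\ (\rho_3-\rho_4)^2,\ 4-(\rho_1-\rho_2)^2\big).
\]
The first equation in \eqref{eq:Ham} is $\dot Y=(t-Y)\eta-\frac12\sigma(Y^2-1)$. In terms of $y$ it reads
\[
(y-x)\eta=2x(x-1)y_x-(\sigma+2)y(y-1).
\]
Insert \eqref{eq:w} in \eqref{eq:V}, eliminate $v$ by \eqref{eq:G} and complete the square in $\eta$. The result is the potential of \cite[Section 6]{MP}:
\begin{align*}
V={}&\frac{x(x-1)(2y-1)}{y(y-1)(x-y)}\Big[y_x-\frac{y(y-1)}{x(x-1)}\Big(1+\frac{\sigma(y-x)}{2y-1}\Big)\Big]^2
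+\frac{\sigma^2(x-y)}{4x(x-1)(2y-1)}\\
&+\frac{(\rho_3+\rho_4)^2(y-1)}{4y(x-1)}-\frac{(\rho_3-\rho_4)^2y}{4x(y-1)}
+\frac{(\rho_1-\rho_2)^2(2y-1)}{4(y-x)}+\frac1{4x(x-1)}.
\end{align*}
In the next section this potential becomes the angular part of a planar Hamiltonian.

\section{Superintegrable Extensions}\label{sec:super}

For completeness we derive the two-dimensional systems of \cite[Section 7]{MP}, using the recurrence method of \cite{KKM}. We restore $k$, and let $J$ be any ladder for $M$, with step $2k$ and norm $\Phi$. Consider
\[
H=\tfrac12\big(-\partial_r^2-r^{-1}\partial_r+r^{-2}M\big)+U(r),
\]
and let $H_\nu$ be the radial operator obtained by replacing $M$ with $\nu^2$. The classical radial shift operators are as follows.
\begin{center}
\begin{tabular}{@{}lccll@{}}
\toprule
Model&$U$&$\ell$&$K_\nu$&$\Psi(H,\nu)$\\
\midrule
Oscillator&$\frac12\omega^2r^2$&$1$&$H_\nu+(\nu+1)(r^{-1}\partial_r-\nu r^{-2})$&$H^2-\omega^2(\nu-1)^2$\\[2pt]
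Coulomb&$-\kappa/r$&$\frac12$&$\kappa+(\nu+\frac12)(\partial_r-\nu/r)$&$\kappa^2+2(\nu-\frac12)^2H$\\[2pt]
Free&$0$&$\frac12$&$\partial_r-\nu/r$&$-2H$\\
\bottomrule
\end{tabular}
\end{center}
In each case direct multiplication gives
\begin{equation}
H_{\nu+2\ell}K_\nu=K_\nu H_\nu,\qquad K_{\nu-2\ell}K_{-\nu}=\Psi(H_\nu,\nu).\label{eq:radial}
\end{equation}
For rational $k>0$, choose coprime positive integers $p,q$ with $qk=p\ell=:h$. Define
\begin{gather*}
X_+=J^qK_{N+2(p-1)\ell}\cdots K_{N+2\ell}K_N,\qquad X_-=X_+|_{N\mapsto-N},\\
\Omega(N)=\prod_{i=0}^{q-1}\Phi(N-2ki)\prod_{i=0}^{p-1}\Psi(H,N-2\ell i).
\end{gather*}
The expressions $\mathcal F=[\Omega(N)-\Omega(-N)]/N$ and $\mathcal G=\Omega(N)+\Omega(-N)$ are polynomials in $H$ and $M=N^2$.

\begin{proposition}
The operators $A=\frac14(M/h^2-1)$, $B=(X_+-X_-)N^{-1}$ and $C=[A,B]$ are differential operators that commute with $H$. They satisfy
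\begin{gather*}
[A,C]=2(AB+BA),\qquad[B,C]+2B^2=\frac2h\mathcal F,\\
C^2+4B^2-2(AB^2+B^2A)=\frac2h\mathcal F+\frac2{h^2}\mathcal G.
\end{gather*}
The order of $B$ is at least $p$, and there is no nontrivial polynomial relation $\sum_{j=0}^dB^jf_j(H,A)=0$. In particular, $H$ is superintegrable.
\end{proposition}

\begin{proof}
The expression $B$ is an even polynomial in $N$, hence a differential operator. Identities between differential operators may be tested on the products $\varphi(r)\psi(\theta)$ with $\varphi$ arbitrary, $\psi\in E_\nu$ and $\nu$ generic, because a nonzero ordinary differential operator has a finite-dimensional kernel. On these products $X_\pm$ shifts both the angular and the radial label by $\pm2h$. It therefore commutes with $H$, and so do $B$ and $C$. Cancelling pairs from the middle by (L3) and \eqref{eq:radial} gives $X_+X_-=\Omega(N)$.

Put $n=N/h$ and $Z_\pm=\pm X_\pm N^{-1}$. Then $nZ_\pm=Z_\pm(n\pm2)$, $A=\frac14(n^2-1)$ and
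\[
B=Z_++Z_-,\qquad C=Z_+(1+n)+Z_-(1-n),\qquad Z_+Z_-=-\frac{\Omega(N)}{h^2n(n-2)}.
\]
Both sides of the first relation equal $Z_+(1+n)^2+Z_-(1-n)^2$. On the left sides of the other two relations, the terms in $Z_\pm^2$ cancel. The coefficients of $Z_+Z_-$ are $-2(n-2)$ and $-2(n-2)(n+1)$, respectively. Adding the terms in $Z_-Z_+$, which are the images of these under $N\mapsto-N$, gives the right sides.

Finally, the part of $\sum_{j\le d}B^jf_j$ that raises $\nu$ by $2hd$ is $Z_+^df_d$. For generic $\nu$ and $f_d\ne0$, this is an invertible angular map times a nonzero radial operator of order at least $pd$. Both remaining claims follow.
\end{proof}

\section{Conclusions and outlook}

The classification, the potential and the norm polynomial of \cite{MP} are all contained in the identity $\Delta=\Pi$ for the quartic \eqref{eq:quartic}. The proof covers every value of the four parameters and every solution of $P_{\rm VI}$, including the special ones. We have not revisited the further reductions of the integrals or the spectral analysis of special solutions in \cite[Sections 8--10]{MP}.

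Section~\ref{sec:construction} places no bound on the order. The factorized norm \eqref{eq:normform}, which was computed case by case in \cite{MP}, therefore holds for every symmetric ladder. For $\mu\ge5$ the coefficients of $\Delta$ again provide first integrals of the equations for the potential. It would be interesting to identify the resulting nonlinear systems.

\begin{thebibliography}{99}
\bibitem{TW} F. Tremblay and P. Winternitz, Third-order superintegrable systems separating in polar coordinates, \emph{J. Phys. A} \textbf{43} (2010) 175206.
\bibitem{ELW} A. M. Escobar-Ruiz, J. C. L\'opez Vieyra and P. Winternitz, Fourth order superintegrable systems separating in polar coordinates. I. Exotic potentials, \emph{J. Phys. A} \textbf{50} (2017) 495206.
\bibitem{EWY} A. M. Escobar-Ruiz, P. Winternitz and \.I. Yurdu\c{s}en, General $N$th-order superintegrable systems separating in polar coordinates, arXiv:1806.06849.
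\bibitem{MPost} I. Marquette and S. Post, Painlev\'e VI superintegrability and Heun--Racah algebras, arXiv:2611.00322.
\bibitem{MP} I. Marquette and A. J. L. Parr, Generalized ladder operators and construction of families of superintegrable systems with Painlev\'e VI, arXiv:2611.17117.
\bibitem{CS} C. M. Cosgrove and G. Scoufis, Painlev\'e classification of a class of differential equations of the second order and second degree, \emph{Stud. Appl. Math.} \textbf{88} (1993) 25--87.
\bibitem{Adler} V. E. Adler, Nonlinear chains and Painlev\'e equations, \emph{Physica D} \textbf{73} (1994) 335--351.
\bibitem{AB} D. Arinkin and A. Borodin, Moduli spaces of d-connections and difference Painlev\'e equations, \emph{Duke Math. J.} \textbf{134} (2006) 515--556.
\bibitem{OR} C. M. Ormerod and E. Rains, A symmetric difference-differential Lax pair for Painlev\'e VI, arXiv:1603.04393.
\bibitem{GD} I. M. Gel'fand and L. A. Dikii, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, \emph{Russian Math. Surveys} \textbf{30}:5 (1975) 77--113.
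\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II, \emph{Physica D} \textbf{2} (1981) 407--448.
\bibitem{Ok} K. Okamoto, Studies on the Painlev\'e equations. I. Sixth Painlev\'e equation $P_{\rm VI}$, \emph{Ann. Mat. Pura Appl.} \textbf{146} (1987) 337--381.
\bibitem{KKM} E. G. Kalnins, J. M. Kress and W. Miller Jr., A recurrence relation approach to higher order quantum superintegrability, \emph{SIGMA} \textbf{7} (2011) 031.
\bibitem{NY} M. Noumi and Y. Yamada, A new Lax pair for the sixth Painlev\'e equation associated with $\widehat{\mathfrak{so}}(8)$, arXiv:math-ph/0203029.
\end{thebibliography}

\end{document}
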